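# Vortex Core Size in Harmonically Trapped Photon BECs: A Rigorous Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex in a photon Bose–Einstein condensate is observable only if its core fits inside the cloud, which the weak photon-photon interaction does not guarantee. A recent Gaussian approximation to the complex Gross–Pitaevskii equation suggests that the harmonic trap limits the core to the oscillator length. Here we prove this for exact solutions and determine how the core scales with the interaction. An identity for the radial flow shows that vortices with a single density ring exist for every charge, every repulsive interaction, and every pumping strength up to $\sqrt{8/3}\,\hbar\omega$. For unit charge and pumping up to $\hbar\omega$, the radial flow of every such vortex reverses strictly inside the oscillator length. Moreover, the core size equals the smaller of the oscillator length and the healing length, up to explicit constant factors. The core therefore shrinks at strong interaction, where the Gaussian approximation predicts unlimited growth. Finally, we show that the stability region found within that approximation does not carry over to the full equation with uniform pumping.

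## 1 Introduction

Condensation of light-like particles has been achieved with exciton polaritons [1] and with photons in a dye-filled microcavity [2]. Both systems are sustained by pumping against losses, so even their stationary states carry currents. A quantized vortex, for instance, emits particles from its depleted core and acquires a spiral flow pattern [3–5].

The size of this core is a central question for photons, because their interaction is weak and the usual healing length is large. Gladilin and Wouters found numerically that the coupling to the dye produces a finite core [5]. Yzewyn and Wouters recently derived the corresponding length from the linear response of a homogeneous condensate [6].

The trap formed by the curved mirrors was taken into account by Krauß, Bates, dos Santos, and Pelster [7]. They applied the projection optimization method to the complex Gross–Pitaevskii equation (cGPE) and defined the core size $\ell_v$ as the distance at which the radial flow reverses. For pumping strengths $\gamma\lesssim\hbar\omega$ and typical photon parameters they obtained $\ell_v\approx0.78\,\ell_\omega$, where $\ell_\omega$ is the oscillator length. They also found a parameter region of linear stability. These results rest on a Gaussian trial density whose error is not controlled.

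Less is known about exact solutions. Stationary states of the trapped cGPE, including vortices, have been computed numerically [3, 8]. Hajaiej, Ibrahim, and Masmoudi proved that vortex-free states exist when pumping and losses are sufficiently small, and left the non-perturbative regime open [9]. We are not aware of a rigorous bound on the core size in this model.

In this work we remove the trial function. We construct exact vortices with a log-concave density for all interaction strengths $g\ge0$, all loss rates $\Gamma>0$, and $0<\gamma\le\sqrt{8/3}\,\hbar\omega$. For unit charge and $\gamma\le\hbar\omega$, which is the whole range considered in Ref. [7], we prove that every such vortex obeys

$$
\tfrac18\min\{\ell_\omega,\xi\}<\ell_v<\min\{\ell_\omega,\,8\xi\}. \tag{1}
$$

Here $\xi$ is the healing length at the density $\gamma/\Gamma$. The Gaussian value is recovered in the limit of weak pumping and weak interaction, but it violates Eq. (1) at stronger interaction.

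Section 2 sets up the model, and Sec. 3 develops the fixed-point method that yields the vortices. Section 4 treats the singly-charged vortex, first its core size and then its stability. Section 5 summarizes. The fixed-point argument is completed in App. A, and App. B derives a hydrodynamic bound on the chemical potential.

## 2 Model

In this section we fix the equation of motion and the class of solutions. As in Refs. [3, 7], the two-dimensional photon wave function obeys

$$
i\hbar\partial_t\Psi=\left\{-\frac{\hbar^2}{2m}\nabla^2+\frac12m\omega^2r^2+g|\Psi|^2+\frac i2\left[\gamma-\Gamma|\Psi|^2\right]\right\}\Psi , \tag{2}
$$

with photon mass $m$ and trap frequency $\omega$. We define

$$
\ell_\omega=\sqrt{\frac{\hbar}{m\omega}},\qquad 
\xi=\frac{\hbar}{\sqrt{2mg\gamma/\Gamma}},\qquad 
\alpha=\frac{\gamma}{\hbar\omega},\qquad 
\varepsilon=\frac{\ell_\omega^2}{\xi^2}=\frac{2g\alpha}{\Gamma}, \tag{3}
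$$

where $\xi=\infty$ for $g=0$. The typical photon parameters of Ref. [7] correspond to $\varepsilon=0.2\,\alpha$. Measuring lengths in $\ell_\omega$, times in $1/\omega$, and densities in $\gamma/\Gamma$ gives

$$
2i\partial_t\psi=\left[-\nabla^2+r^2+\varepsilon|\psi|^2+i\alpha\left(1-|\psi|^2\right)\right]\psi . \tag{4}
$$

A stationary vortex of charge $\ell$ has the form $\psi=f(r)\,e^{i[\ell\phi+\theta(r)-\mu t]}$. By reflection symmetry we may take $\ell\ge1$. With the density $n=f^2$ and the radial velocity $v=\partial_r\theta$, Eq. (4) splits into

$$
\partial_r^2f+\frac{\partial_rf}{r}=\left(\frac{\ell^2}{r^2}+W+\varepsilon n-2\mu\right)f,\qquad W=r^2+v^2, \tag{5}
$$

$$
r\,n\,v=\alpha\int_0^r n(1-n)\,s\,ds,\qquad \int_0^\infty n(1-n)\,s\,ds=0 . \tag{6}
$$

The flow thus acts on the density as an additional potential $v^2$.

We call a finite-energy solution a *ring vortex* if $f>0$ for $r>0$ and $\ln f$ is concave in $r$. The Gaussian trial function of Ref. [7] has this shape, but we prescribe no functional form.

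## 3 Fixed-Point Method and Ring Profile

The construction rests on a closed loop: a convex potential $W$ produces a log-concave density, and a log-concave density produces a flow that keeps $W$ convex. The first half adapts a classical property of ground states [10, 11] to the vortex equation. The second half is the new ingredient. Throughout we write

$$
H=\frac{\partial_rf}{f},\qquad p=rH .
$$

**From the potential to the density.** Let $W$ be convex with $r^2\le W\le\Lambda r^2$ for some constant $\Lambda$, so that $W$ is nondecreasing. Let $f>0$ be a finite-energy solution of the differential equation in (5) with any $\varepsilon\ge0$. Then $p\to\ell$ at the origin, $f\to0$ at infinity, and

$$
\partial_rH+H^2+\frac Hr=\frac{\ell^2}{r^2}+W+\varepsilon n-2\mu . \tag{7}
$$

Each maximal interval on which $f$ increases ends at a local maximum, where Eq. (5) gives $W+\varepsilon n<2\mu$. Since $W+\varepsilon n$ increases along the interval, this inequality holds on all of it. There Eq. (7) yields $r\partial_rp<\ell^2-p^2$. Hence $p\le\ell$ everywhere.

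Differentiating Eq. (7) gives

$$
\partial_r(rn\,\partial_rH)=rnD,\qquad D=\partial_r\left(\frac{\ell^2}{r^2}+W+\varepsilon n\right)+\frac{H}{r^2}. \tag{8}
$$

On any interval where $\partial_rH\ge0$, the function $D$ is strictly increasing. Indeed, $\partial_rW$ is nondecreasing, and the remaining terms have the derivative

$$
\frac{6\ell^2-2p}{r^4}+\varepsilon n\left(4H^2+2\partial_rH\right)+\frac{\partial_rH}{r^2}>0 .
$$

Suppose that $\partial_rH>0$ on some maximal interval. This interval does not reach the origin, where $r^2\partial_rH\to-\ell$. It does not reach infinity either: the increasing function $H\le\ell/r$ would then be bounded, while Eq. (7) would give $\partial_rH\to\infty$.

So $rn\,\partial_rH$ vanishes at both ends and is positive in between. By Eq. (8), $D$ would have to pass from positive to negative values, which is impossible. Equation (8) also excludes that $\partial_rH$ vanishes on an interval. Thus $H$ is strictly decreasing, and $n$ is log-concave with a single maximum $n_p=n(r_p)$.

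**From the density to the flow.** Now let $n$ be log-concave and let $v$ satisfy Eq. (6). Log-concavity gives $n\big((s+r_p)/2\big)^2\ge n_p\,n(s)$, and therefore

$$
\int_0^\infty n^2s\,ds\ge\int_0^\infty n\Big(\frac{s+r_p}{2}\Big)^2\,\frac{s+r_p}{4}\,ds\ge\frac{n_p}{4}\int_0^\infty n\,s\,ds .
$$

The balance condition in Eq. (6) then implies $n_p\le4$, so $|1-n|\le3$.

Beyond the maximum we have $n(s)\le n(r)e^{2H(r)(s-r)}$ for $s\geq r$, whence

$$
T(r):=\frac1{rn}\int_r^\infty n\,s\,ds\le r\,\frac{2|p|+1}{4p^2}. \tag{9}
$$

If $p(r)\ge-1/2$, then $s\,n(s)$ is nondecreasing on $(0,r)$, and we use Eq. (6) as it stands. Otherwise we integrate from infinity and use Eq. (9). This gives

$$
|v|\le3\alpha r\quad(p\ge-\tfrac12),\qquad |v|\le3\alpha T\le6\alpha r\quad(p\le-\tfrac12). \tag{10}
$$

To control the curvature of $W$, we write Eq. (6) as $\partial_rv=\alpha(1-n)-v/r-2Hv$. We differentiate once more, multiply by $v$, and eliminate $Hv$ with the same equation. The result is

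$$
\tfrac12\partial_r^2(v^2)=2(\partial_rv)^2+\alpha(2n-1)\,\partial_rv-\alpha^2n(1-n)+\frac{v^2}{r^2}+\frac{\alpha nv}{r}-2v^2\partial_rH .
$$

Completing the squares leads to the identity

$$
\tfrac12\partial_r^2(v^2)+\frac{3\alpha^2}{8}=2\left[\partial_rv+\frac{\alpha(2n-1)}4\right]^2+\left[\frac vr+\frac{\alpha n}2\right]^2+\frac{\alpha^2(n-1)^2}{4}-2v^2\partial_rH . \tag{11}
$$

For a log-concave density, all four terms on the right are nonnegative. Consequently

$$
\partial_r^2(r^2+v^2)\ge2-\frac{3\alpha^2}4,
$$

independently of the interaction, the charge, and the size of the cloud.

For $\alpha^2\le8/3$ the loop therefore closes, with $\Lambda=1+36\alpha^2$. In App. A we show that it has a fixed point, which proves our first result:

> *For every charge $\ell\neq0$, every $g\ge0$ and $\Gamma>0$, and every $0<\gamma\le\sqrt{8/3}\,\hbar\omega$, the cGPE has a ring vortex.*

Both halves of the argument also apply to any ring vortex in this range, however it was obtained. In particular, its potential $W$ is convex and nondecreasing, and $p\le\ell$ and $n_p\le4$.

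## 4 Singly-Charged Vortex Solution

In this section we consider an arbitrary ring vortex with $\ell=1$ and $0<\alpha\le1$. We collect the required estimates in Sec. 4.1, prove the core-size bounds in Sec. 4.2, and turn to stability in Sec. 4.3. All decimal constants are values of explicit elementary expressions, rounded in the safe direction where they enter an inequality.

### 4.1 Vortex Profile Equations

We use the variable $x=r^2$, and a prime denotes $d/dx$. Then $p=xn'/n$, and Eqs. (5) and (6) become

$$
4(xf')'=\left(\frac1x+W+\varepsilon n-2\mu\right)f,\qquad 2p'=\frac{1-p^2}{x}+W+\varepsilon n-2\mu , \tag{12}
$$

$$
v=\frac{\alpha G}{2\sqrt x\,n},\qquad G(x)=\int_0^xn(1-n)\,d\tilde x,\qquad G(\infty)=0 . \tag{13}
$$

The balance $G(\infty)=0$ requires $n_p>1$. Hence $n=1$ at exactly two points, $x_a<x_p<x_b$, where $x_p=r_p^2$. The net gain $G$ increases up to $x_a$, decreases up to $x_b$, and then increases to zero. It therefore has exactly one positive zero $x_v\in(x_a,x_b)$. The flow points outwards for $x<x_v$ and inwards for $x>x_v$, and the core size is $\ell_v=\sqrt{x_v}\,\ell_\omega$.

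**A criterion for flow reversal.** Define the increasing function

$$
N(y)=1.28\,y\,[1+b(1-y)]^2,\qquad b=\tfrac{15}{32},\qquad 0\le y\le1 .
$$

We claim that, for any $X>0$,

$$
n(Xy)\ge N(y)\ \text{ for all } 0\le y\le1\quad\Longrightarrow\quad G(X)<0 . \tag{14}
$$

Indeed, $n\ge N$ implies $n(1-n)\le N(1-N)+(\tfrac12-N)_+^2$, where the subscript denotes the positive part. Since $N\ge\min\{2y,\tfrac12\}$, the last term integrates to at most $1/48$. Furthermore,

$$
\int_0^1N\,dy=1.28\left(\frac12+\frac b3+\frac{b^2}{12}\right)<0.8635,
$$

$$
\int_0^1N^2dy=1.28^2\left(\frac13+\frac b3+\frac{b^2}5+\frac{b^3}{15}+\frac{b^4}{105}\right)>0.8861 .
$$

Thus $G(X)/X<0.8635-0.8861+1/48<0$.

**A bound on the density.** The function $M=f/\sqrt x$ is nonincreasing because $p\le1$. It obeys $4(x^2M')'=-xFM$ with $F=2\mu-W-\varepsilon n$, so that

$$
-M'(x)=\frac14\int_0^1s\,(FM)(sx)\,ds .
$$

On $(0,x_p]$ the function $F$ is positive and decreasing. Hence $M$ is convex there and lies above its tangent at any $X\le x_p$. This means

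$$
n(Xy)\ge n(X)\,y\left[1+\tfrac12\big(1-p(X)\big)(1-y)\right]^2 .
$$

Comparison with Eq. (14) yields

$$
X\le x_p,\quad p(X)\le\tfrac1{16},\quad G(X)\ge0\quad\Longrightarrow\quad n(X)<1.28 . \tag{15}
$$

**Bounds on the velocity.** Beyond the maximum we have $|v|\le\alpha T$. Where $v\le0$, this follows from Eq. (6) and $1-n\le1$. If $v>0$ somewhere beyond the maximum, then $G(x_p)>0$. Equation (15) then gives $n_p<1.28$, so that $|1-n|\le1$ everywhere. Together with Eqs. (9) and (10) we obtain

$$
v^2\le\frac{x}{(2|p|-1)^2}\quad(p<-\tfrac12),\qquad W\le10x\quad\text{everywhere}. \tag{16}
$$

**A bound on the chemical potential.** Let $E=2\mu-\varepsilon$. In App. B we derive from a virial identity that

$$
E\ge\tau\varepsilon+4\sqrt{(1+2\tau)\left(1-\tfrac{25}{12}\tau\right)}\qquad\text{for }0\le\tau\le\tfrac{12}{25}. \tag{17}
$$

We need four special cases:

$$
E\ge4,\qquad E\ge\tfrac3{35}\varepsilon+3.92,\qquad E\ge\tfrac27\varepsilon+3.19,\qquad E\ge0.48\,\varepsilon . \tag{18}
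$$

### 4.2 Steady-State Core Size

We now prove the main result, which is Eq. (1) in dimensionless form:

> *For $0<\alpha\le1$ and every $\varepsilon\ge0$, each singly-charged ring vortex satisfies*
> $$
> \frac{1}{64\max\{1,\varepsilon\}}<x_v<\min\left\{1,\frac{64}{\varepsilon}\right\}. \tag{19}
> $$
> *For $\varepsilon\ge64$ the upper bound improves to $x_v<20/\varepsilon$.*

**The core is smaller than the oscillator length.** Assume the contrary, so that $G\ge0$ on $[0,1]$ and $x_b>1$. We show in three steps that the ring would then be too low and too narrow to absorb the photons gained in the tail.

*Step 1: density and slope at $x=1$.* We claim that $p(1)\le1/16$. For this we may assume $p(1)>0$, so that $n$ increases on $[0,1]$.

The oscillator mode $u=\sqrt x\,e^{(1-x)/2}$ satisfies

$$
4(xu')'=(1/x+x-4)u,\qquad u(1)=1,\qquad u'(1)=0,
$$

and $\sqrt x\,(3-x)/2\le u\le1$ on $[0,1]$. Green's identity with Eq. (12) gives

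$$
2p(1)f(1)=\int_0^1\left[v^2+\varepsilon(n-1)-(E-4)\right]fu\,dx . \tag{20}
$$

As $n$ is increasing, we have $0\le G\le x\min\{n,\tfrac14\}$, and in particular $v^2\le x/4$. If $n(1)\le1$, the right-hand side of Eq. (20) is therefore at most $f(1)/8$, which is the claim.

If $n(1)>1$, then $p\le1$ implies $n\ge x$ on $[0,1]$. Hence $G/n\le\min\{x,\tfrac14\}$ and $v^2\le1/16$. Moreover,

$$
\int_0^1fu\,dx\ge\int_0^1\frac{x(3-x)}2\,dx=\frac7{12}.
$$

Distinguishing $n\ge1$ from $n<1$, one checks the pointwise inequality

$$
(n-1)fu\le n(n-1)+\tfrac14(1-u).
$$

Since $G(1)\ge0$ and $\int_0^1u\,dx\ge4/5$, it gives $\int_0^1(n-1)fu\,dx\le1/20$. With Eq. (18) we arrive at

$$
2p(1)f(1)\le\frac{f(1)}{16}+\frac7{12}\left(\frac{3\varepsilon}{35}-E+4\right)\le\frac{f(1)}{16}+0.047<\frac{f(1)}8 .
$$

So $p(1)\le1/16$ in both cases. Equation (15) with $X=\min\{1,x_p\}$ then yields $n(1)<1.28$.

*Step 2: loss in the ring.* Let $1\le x\le\min\{3,x_b\}$, and suppose that $n\le9/7$ on $[1,x]$. We claim that

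$$
2p'\le\frac1x+\frac{65}{64}x-3.19 . \tag{21}
$$

- Where $n\ge1$, we use $-\tfrac{18}{49}\le n(1-n)\le\tfrac14$ and $G(1)\ge0$ to get $|G|\le x/4$, and hence $v^2\le x/64$. By Eq. (18), $\varepsilon n-2\mu\le\tfrac27\varepsilon-E\le-3.19$.
- Where $n<1$, the density is still increasing, so $v^2\le x/4$. Here $\varepsilon n-2\mu\le-4$, and $x/4-4\le x/64-3.19$ for $x\le3$.

In both cases Eq. (21) follows from Eq. (12). Integrating twice gives $p\le P$ and $n\le1.28\,e^{\Phi}$, where

$$
\begin{aligned}
P(x)&=\frac1{16}+\frac{\ln x}2+\frac{65}{256}(x^2-1)-1.595\,(x-1),\\
\Phi(x)&=\int_1^x\frac{P(s)}{s}\,ds=\left(1.595-\frac{49}{256}\right)\ln x+\frac{\ln^2x}4+\frac{65}{512}(x^2-1)-1.595\,(x-1).
\end{aligned} \tag{22}
$$

On $[1,3]$ the function $P$ is convex. It satisfies $P'\le-1/2$ on $[1,5/4]$ and $P(3)<0$. Hence $P<0$ on $(9/8,3]$, and $\Phi\le1/256$ on $[1,3]$. Because $1.28\,e^{1/256}<9/7$, the supposition $n\le9/7$ persists by continuity up to $\min\{3,x_b\}$.

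Evaluating Eq. (22) gives the following upper bounds.

| $x$ | $3/2$ | $2$ | $5/2$ | $3$ |
|---|---|---|---|---|
| $\Phi$ | $-0.028$ | $-0.121$ | $-0.229$ | $-0.330$ |
| $1.28\,e^{\Phi}$ | $1.25$ | $1.14$ | $1.02$ | $0.93$ |

Since $P(3)<0$, the last column forces $x_b<3$. As $\Phi$ decreases beyond $9/8$, an upper Riemann sum gives

$$
\int_1^{x_b}n(n-1)\,dx\le\frac12\left(\frac{18}{49}+1.25\cdot0.25+1.14\cdot0.14+1.02\cdot0.02\right)<0.43 . \tag{23}
$$

*Step 3: gain in the tail.* Suppose that $z=-p-x$ is positive at some $x\ge x_b>1$. There Eq. (16) gives $v^2\le x/(2x-1)^2\le1$, and we also have $\varepsilon n-2\mu\le-4$. Equation (12) then yields

$$
2z'\ge\frac{p^2-x^2}{x}\ge\frac{z^2}{x}.
$$

So $z$ would stay positive and diverge at a finite $x$, which is impossible. Hence $|n'|\le n$ in the tail, and

$$
\int_{x_b}^\infty n(1-n)\,dx\ge\int_0^1(1-n)\,dn=\frac12 . \tag{24}
$$

Equations (23) and (24) give $G(\infty)>G(1)-0.43+0.5>0$, contradicting Eq. (13). Therefore $x_v<1$.

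**The core shrinks at strong interaction.** For $\varepsilon<64$ we already have $x_v<1<64/\varepsilon$. For $\varepsilon\ge64$ we use a standard comparison argument [12] with

$$
U^2=1.28\,\kappa x\,e^{1-\kappa x},\qquad \kappa=\varepsilon/20 .
$$

This function obeys $4(xU')'=(1/x+\kappa^2x-4\kappa)U$. Equations (16) and (18) give $\kappa^2x\ge W$ and $2\mu\ge4\kappa+1.28\,\varepsilon$. Since $U^2\le1.28$, it follows that

$$
4\left[x(fU'-Uf')\right]'\ge\varepsilon fU\,(U^2-n).
$$

On a maximal interval where $U>f$, the bracket would be strictly increasing. But it is nonnegative at the left end and nonpositive at the right end. This includes the cases where an end is the origin or infinity, since the bracket tends to zero there, at least along a sequence.

Hence $f\ge U$, and $n(y/\kappa)\ge1.28\,y\,e^{1-y}\ge N(y)$ for $0\le y\le1$. By Eq. (14), $x_v<1/\kappa=20/\varepsilon$.

**Lower bound.** Put $a=(1-p)/x$, so that $n'/n=1/x-a$. On $(0,x_p]$ we have $0\le xa\le1$, and Eq. (12) gives

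$$
2xa'=2\mu-W-\varepsilon n-4a+xa^2\le2\mu-3a .
$$

Integrating $(x^{3/2}a)'\le\mu\sqrt x$ yields $a\le2\mu/3$. Since $a(x_p)=1/x_p$, we get $x_p\ge X:=3/(2\mu)$.

With $n_p\le4$ it follows that $n(Xy)\le4y\,e^{1-y}$ for $y\le1$. This is less than one for $y\le1/10$, so $x_v>x_a>0.15/\mu$.

Finally, $f$ is positive and hence the ground state in the potential $1/x+W+\varepsilon n\le1/x+10x+4\varepsilon$. Therefore

$$
2\mu\le4\sqrt{10}+4\varepsilon<17\max\{1,\varepsilon\}.
$$

As $0.3/17>1/64$, this completes the proof of Eq. (19).

**Comparison with the Gaussian approximation.** For $\alpha,\varepsilon\to0$, the potential $W+\varepsilon n$ exceeds $x$ by at most $36\alpha^2x+4\varepsilon$. The normalized profile therefore converges to the oscillator mode in the energy norm, and thus in $L^4$. The balance condition fixes the amplitude, so $n\to4xe^{-x}$ and, uniformly,

$$
G\to4e^{-x}\left[e^{-x}(1+2x+2x^2)-1-x\right].
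$$

Consequently $x_v$ tends to the positive zero $x_0\approx0.613$ of this function, and $\ell_v\to0.783\,\ell_\omega$. In this limit the value of Ref. [7] is exact.

Away from this limit, the stationary equations of Ref. [7] give $x_v=x_0q^2$, where the width $q$ solves

$$
\frac1{q^4}+\frac{\varepsilon}{4q^2}=1+\frac{11-27\ln(4/3)}{216}\,\alpha^2 .
$$

That core exceeds the oscillator length for $\varepsilon>4.2$ and grows like $\sqrt\varepsilon$, whereas the exact core decreases like $1/\sqrt\varepsilon$.

As an example, take $g/\Gamma=100$ and $\gamma=\hbar\omega$, which are among the parameters of the stability analysis in Ref. [7]. The Gaussian approximation gives $\ell_v\approx5.5\,\ell_\omega$, while we have proved $\ell_v<0.32\,\ell_\omega$.

### 4.3 Stability of Vortex Solution

The stability criterion of Ref. [7] concerns perturbations of the particle number and the width. Keeling and Berloff observed for the vortex-free state that uniform pumping amplifies modes of high angular momentum, which live outside the cloud [3]. We show that their mechanism applies to the vortex at all parameters, and even to perturbations that preserve its rotational symmetry.

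Writing $\psi=e^{-i\mu t}(\psi_0+\chi)$ and linearizing Eq. (4) gives

$$
\partial_t\chi=\left[\frac\alpha2-\frac i2\left(-\nabla^2+r^2-2\mu\right)\right]\chi+B\chi,\qquad B\chi=-\frac{\alpha+i\varepsilon}{2}\left(2n\chi+\psi_0^2\chi^*\right). \tag{25}
$$

Let $S(t)$ be the real-linear solution operator on $L^2$, and let $S_0(t)$ be the one without $B$. Both preserve the subspace of functions $\chi(r)e^{i\phi}$.

In this subspace we take the normalized oscillator modes

$$
\chi_j=[\pi(j+1)]^{-1/2}\sqrt x\,L_j^{(1)}(x)\,e^{-x/2}e^{i\phi},
$$

where $L_j^{(1)}$ are Laguerre polynomials. Up to a factor $\pi^{-1/2}$, their values are matrix elements of the unitary displacement operator, so $|\chi_j|\le\pi^{-1/2}$. By Fejér's formula, $L_j^{(1)}(x)=O(j^{1/4})$ at each fixed $x>0$ [13]. Hence $\chi_j\to0$ pointwise, and $\|n\chi_j\|\to0$ by dominated convergence.

The operator $S_0(t)$ multiplies $\chi_j$ by $e^{\alpha t/2}$ and a phase. Duhamel's formula gives

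$$
\|S(t)\chi_j-S_0(t)\chi_j\|=\left\|\int_0^tS(t-s)BS_0(s)\chi_j\,ds\right\|\le C(t)\,\|n\chi_j\|\to0 ,
$$

and therefore

$$
\|S(t)\|\ge e^{\alpha t/2}\qquad\text{for all }t\ge0 . \tag{26}
$$

By the uniform boundedness principle, for each $\sigma<\alpha/2$ there is a rotationally symmetric perturbation for which $e^{-\sigma t}\|S(t)\chi\|$ is unbounded.

The vortex is thus linearly unstable for every $g$ and $\Gamma$, with a growth rate of at least $\gamma/2\hbar$ in physical units. The stable region of Ref. [7] is a property of the reduced equations only. The modes $\chi_j$ extend far beyond the cloud, where a real pump spot provides no gain, so Eq. (26) does not rule out stable vortices in an experiment.

## 5 Summary and Outlook

We have shown without a trial function that a harmonic trap regularizes the vortex core of a photon condensate. Ring vortices exist for every charge and every repulsive interaction up to the pumping strength $\sqrt{8/3}\,\hbar\omega$. For unit charge and $\gamma\le\hbar\omega$, their core is always smaller than the oscillator length, including at $g=0$. Its size is of order $\min\{\ell_\omega,\xi\}$ throughout the crossover from the ideal to the strongly interacting gas. This proves the central prediction of Ref. [7] and corrects its dependence on the interaction.

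Several questions remain open. We have not shown that the ring vortex is unique, although our bounds hold for all of them. The factors $1/8$ and $8$ in Eq. (1) are not optimized. Beyond $\gamma=\sqrt{8/3}\,\hbar\omega$, identity (11) no longer guarantees convexity, and the flow may change the shape of the ring. Finally, a stable vortex requires going beyond uniform gain, for instance with a finite pump spot [3] or with thermalization by the dye [5, 6]. Extending identity (11) to those settings is a natural next step.

## Appendix A: Fixed-Point Solution

Here we complete the existence proof of Sec. 3. As in the leading order of Ref. [9], we start from a minimizer of a real Gross–Pitaevskii energy and impose the balance of gain and loss. The difference is that the flow enters the potential self-consistently rather than as a perturbation.

Let $0<\alpha^2\le8/3$ and $\Lambda=1+36\alpha^2$. Let $\mathcal W$ be the set of convex functions on $[0,\infty)$ with $r^2\le W\le\Lambda r^2$. This set is convex. Its members are uniformly Lipschitz on bounded intervals, so it is compact under locally uniform convergence.

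For $W\in\mathcal W$ and $c\ge0$ we minimize

$$
\mathcal E[w]=\int_0^\infty\left[(\partial_rw)^2+\left(\frac{\ell^2}{r^2}+W\right)w^2+\frac c2w^4\right]r\,dr,\qquad \int_0^\infty w^2\,r\,dr=1 . \tag{A.1}
$$

The following facts are standard [14]. Sequences of bounded energy are precompact in $L^2\cap L^4$ because $W\ge r^2$, so a nonnegative minimizer exists. It is positive for $r>0$ by its Euler–Lagrange equation. It is unique because $\mathcal E$ is strictly convex in $w^2$ among normalized functions.

Set $I=\int w^4r\,dr$ and $n=w^2/I$. Then $\int n\,r\,dr=\int n^2r\,dr$, and $f=\sqrt n$ solves the differential equation in (5) with coupling $cI$ in place of $\varepsilon$. We define $v$ by Eq. (6) and consider the map

$$
(W,c)\longmapsto\left(r^2+v^2,\ \varepsilon/I\right). \tag{A.2}
$$

*Invariance.* By Sec. 3, $n$ is log-concave, and Eqs. (10) and (11) show that $r^2+v^2\in\mathcal W$.

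For the second component, let $R^2=\int r^2w^2r\,dr$. A fixed trial function dilated by $(1+c)^{1/4}$ gives $R^2\le\min\mathcal E\le C\sqrt{1+c}$, with $C$ depending only on $\ell$ and $\Lambda$. At least half of the norm of $w$ lies in $r^2\le2R^2$, so the Cauchy–Schwarz inequality yields $I\ge1/(4R^2)$. Thus $\varepsilon/I\le4C\varepsilon\sqrt{1+c}$. For sufficiently large $c_*$, the map (A.2) sends $\mathcal W\times[0,c_*]$ into itself.

*Continuity.* Let $(W_j,c_j)\to(W,c)$, with functionals $\mathcal E_j$ and minimizers $w_j$. Dominated convergence gives

$$
\limsup\mathcal E_j[w_j]\le\lim\mathcal E_j[w]=\mathcal E[w].
$$

By compactness and lower semicontinuity, every limit point of $(w_j)$ minimizes $\mathcal E$ and therefore equals $w$. So $w_j\to w$ in $L^2\cap L^4$ and locally uniformly for $r>0$. It follows that $I_j\to I$ and that $v_j\to v$ locally uniformly for $r>0$. Equation (10) extends this convergence to the origin.

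*Fixed point.* By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a locally convex space has a fixed point [15]. At a fixed point of (A.2) we have $W=r^2+v^2$ and $cI=\varepsilon$, so Eqs. (5) and (6) hold.

With $\theta=\int_0^rv\,ds$, the function $fe^{i(\ell\phi+\theta)}$ is bounded, has finite energy, and solves the stationary cGPE for $r>0$. It therefore solves the equation weakly in the whole plane and is smooth by elliptic regularity. This is the required ring vortex.

## Appendix B: Hydrodynamic Bound on the Chemical Potential

We derive Eq. (17) for a ring vortex with $\ell=1$ and $\alpha\le1$. Let $\langle\cdot\rangle$ denote the average with weight $n\,dx$. The mass balance reads $\langle n\rangle=1$. We abbreviate

$$
K=\left\langle\frac{1+p^2}{x}\right\rangle,\qquad Y=\langle W\rangle\ge\langle x\rangle .
$$

We multiply the first equation in (12) by $f$ and by $xf'$, respectively, and integrate. The boundary terms vanish at the origin. They also vanish along a sequence tending to infinity, because $n$ decays exponentially in $r$ and $K<\infty$. This gives the energy and virial identities

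$$
2\mu=K+Y+\varepsilon,\qquad 2\mu=\langle(xW)'\rangle+\frac\varepsilon2 . \tag{B.1}
$$

Integration by parts gives $\langle(xW)'\rangle=2\langle x\rangle-\langle v^2p\rangle$. Hence

$$
E=K+Y,\qquad Y=K+\frac\varepsilon2+\left\langle v^2(2+p)\right\rangle . \tag{B.2}
$$

Only the region $p<-2$ contributes negatively to the last term. There Eq. (16) gives

$$
v^2(2+p)\ge-x\,\frac{|p|-2}{(2|p|-1)^2}\ge-\frac x{24},
$$

because $(2|p|-1)^2-24(|p|-2)=(2|p|-7)^2\ge0$. Therefore

$$
\varepsilon\le\tfrac{25}{12}\,Y-2K . \tag{B.3}
$$

Two further integrations by parts give $\langle p/x\rangle=0$ and $\langle1-p\rangle=2$. The Cauchy–Schwarz inequality then yields the uncertainty relation

$$
KY\ge\left\langle\frac{(1-p)^2}{x}\right\rangle\langle x\rangle\ge4 . \tag{B.4}
$$

Combining Eqs. (B.2)–(B.4), we obtain for $0\le\tau\le12/25$

$$
E-\tau\varepsilon\ge(1+2\tau)K+\left(1-\tfrac{25}{12}\tau\right)Y\ge4\sqrt{(1+2\tau)\left(1-\tfrac{25}{12}\tau\right)},
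$$

which is Eq. (17).

## References

[1] J. Kasprzak *et al.*, Nature **443**, 409 (2006).

[2] J. Klaers, J. Schmitt, F. Vewinger, and M. Weitz, Nature **468**, 545 (2010).

[3] J. Keeling and N. G. Berloff, Phys. Rev. Lett. **100**, 250401 (2008).

[4] E. A. Ostrovskaya, J. Abdullaev, A. S. Desyatnikov, M. D. Fraser, and Y. S. Kivshar, Phys. Rev. A **86**, 013636 (2012).

[5] V. N. Gladilin and M. Wouters, Phys. Rev. Lett. **125**, 215301 (2020).

[6] M. Yzewyn and M. Wouters, *Solitons and vortices in non-equilibrium photon condensates*, arXiv:2611.41511.

[7] J. Krauß, T. Bates, F. E. A. dos Santos, and A. Pelster, *Regularization of Vortex Core Size in Photon BECs due to Harmonic Trap: An Analytical Approach*, arXiv:2608.28862.

[8] J. Sierra, A. Kasimov, P. Markowich, and R.-M. Weishäupl, *On the Gross–Pitaevskii equation with pumping and decay: stationary states and their stability*, arXiv:1310.2388.

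[9] H. Hajaiej, S. Ibrahim, and N. Masmoudi, *Ground State Solutions of the Complex Gross Pitaevskii Equation Associated to Exciton-Polariton Bose-Einstein Condensates*, arXiv:1905.07660.

[10] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[11] N. J. Korevaar, Indiana Univ. Math. J. **32**, 603 (1983).

[12] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[13] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Theorem 8.22.1.

[14] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[15] A. Tychonoff, Math. Ann. **111**, 767 (1935).
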